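\documentclass{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[table]{xcolor}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\Z{\mathbb{Z}}
\def\H{\mathrm{H}}
\def\omb{\cellcolor{black!5}}

\numberwithin{equation}{section}

\begin{document}

\title[A short construction of integer relative Heffter arrays]{A short construction of integer relative
Heffter arrays with $s$ and $k$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s,k$ be even integers with $4\leq s\leq n$, $4\leq k\leq m$ and $ms=nk\equiv 0\pmod 4$.
Morini and Pellegrini proved that an integer relative Heffter array $\H_t(m,n;s,k)$ exists for every divisor
$t$ of $2ms$. We give a short and self-contained proof of their theorem.
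After a suitable change of signs, the numbers to be placed in the array split into four-term arithmetic
progressions with a common difference. From then on the parameter $t$ plays no role, and
three arrangements of one $2\times 2$ block, together with one $2\times 6$ block, cover all cases.
\end{abstract}

\keywords{Relative Heffter array; half-set; arithmetic progression}
\subjclass[2020]{05B20; 05B30}

\maketitle

\section{Introduction}\label{sec:intro}

Heffter arrays were defined by Archdeacon \cite{A} as a tool for embedding complete graphs in surfaces.
Costa, Morini, Pasotti and Pellegrini \cite{CMPP} extended the definition as follows,
in order to deal with complete multipartite graphs.

\begin{defi}\label{def:H}
Given a divisor $t$ of $2ms$, put $v=2ms+t$ and write $J$ for the subgroup of $\Z_v$ of order $t$.
A \emph{relative Heffter array} $\H_t(m,n;s,k)$ is a partially filled $m\times n$ array over $\Z_v$ in which
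\begin{itemize}
\item[(a)] there are $s$ entries in every row and $k$ entries in every column;
\item[(b)] one of $x$ and $-x$ occurs, for each $x\in \Z_v\setminus J$;
\item[(c)] all row sums and all column sums are zero.
\end{itemize}
It is \emph{integer} if its entries can be represented in $\pm\{1,\ldots,\lfloor v/2\rfloor\}$
so that (c) holds in $\Z$.
\end{defi}

For $t=1$, the existence problem for integer arrays is solved in the square case \cite{ADDY,DW} and in the case
without empty cells \cite{ABD}. Square integer arrays with $t=k$ were studied in \cite{CMPP}, and the last case
left there was recently settled by Mella \cite{M}. We refer to \cite{PD} for a survey.
For arbitrary $t$, Morini and Pellegrini obtained the following.

\begin{thm}[{\cite[Theorem 1.3]{MP}}]\label{main}
Assume $4\leq s\leq n$, $4\leq k\leq m$ and $ms=nk$, and let $t$ divide $2ms$.
\begin{itemize}
\item[(1)] For $s\equiv k\equiv 0\pmod 4$, an integer $\H_t(m,n;s,k)$ exists.
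\item[(2)] For $s\equiv 2$ and $k\equiv 0\pmod 4$, an integer $\H_t(m,n;s,k)$ exists if and only if $m$ is even.
\item[(3)] For $s\equiv 0$ and $k\equiv 2\pmod 4$, an integer $\H_t(m,n;s,k)$ exists if and only if $n$ is even.
\item[(4)] For $s\equiv k\equiv 2\pmod 4$ and $m,n$ even, an integer $\H_t(m,n;s,k)$ exists.
\end{itemize}
\end{thm}

The proof in \cite{MP} covers the set of absolute values of the entries by shifted copies of small blocks.
This set has a gap at each multiple of $\ell=v/t$, and the blocks have to be fitted around the gaps.
This takes more than ninety explicit blocks and a case analysis on $\ell$ and on $s$ modulo $6$.
The theorem was extended to $\lambda$-fold arrays along the same lines in \cite{MP2}.
The reduction theorem of \cite{MP3} produces rectangular arrays from square ones with $\gcd(s,k)$ entries in
each row. However, no such square Heffter array exists when $\gcd(s,k)=2$, and for even $s$ and $k$ the
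existence theorem of \cite{MP3} appeals to Theorem \ref{main}.

The aim of this note is to prove Theorem \ref{main} without these tables and cases, and without using any
earlier result. The point is that the entries are prescribed only up to sign, so we are free to start from
representatives which are not all positive. For instance, when $\ell=3$ the numbers $1,2,4,5,7,8,\ldots$ become
the single progression $\ldots,-8,-5,-2,1,4,7,\ldots$\,. In general we can always obtain a disjoint union of
four-term progressions with a common difference (Lemma \ref{grid}).
One placement rule then gives items (1), (2) and (3) at once (Proposition \ref{k0}), and
one further block gives item (4) (Proposition \ref{k2}).

Some ingredients are borrowed. Blocks whose row and column sums do not change under a shift come from
\cite{A,ABD,ADDY}, and our $2\times 2$ blocks are versions of the block $B_{a,b}$ of \cite[Section 3]{MP}.
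For item (4) we keep the outline of \cite[Section 5]{MP}: a square array, made of two-row strips placed along the
diagonal, is put on top of a rectangular one. The use of an odd prime divisor of $s$, and of a $2\times 6$ block
whose odd and even columns separately sum to zero, is also taken from \cite{MP}.

\section{Notations and the choice of signs}\label{sec:not}

Rows and columns are numbered from $0$, and the column indices of an $m\times n$ array are read modulo $n$.
We write $[a,b]=\{a,a+1,\ldots,b\}$. Set
$$\ell=\frac{v}{t}=\frac{2ms}{t}+1,\qquad
\Omega=\left\{x\in\Z : |x|\leq \frac{v}{2},\ \ell\nmid x\right\}.$$
The subgroup $J$ consists of the multiples of $\ell$. If $v$ is even, then so is $t$, and $\ell$ divides $v/2$.
Hence $\Omega$ contains exactly one representative of each element of $\Z_v\setminus J$, and $|\Omega|=2ms$.
A \emph{half-set} of $\Omega$ is a subset containing exactly one of $x$ and $-x$ for each $x\in\Omega$.

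A \emph{grid} with \emph{sides} $u$ and $w$ is a set of $uw$ distinct integers of the form
$$\{z+i\alpha+j\beta : i\in[0,u-1],\ j\in[0,w-1]\}.$$
Once a positive integer $\delta$ is fixed, we write
$$Q(x)=\{x,\ x+\delta,\ x+2\delta,\ x+3\delta\}.$$

\begin{lem}\label{grid}
If $4$ divides $ms$, there exist $\delta\in\{1,\ell\}$ and a grid $X$ of cardinality $ms/4$ such that
the sets $Q(x)$, $x\in X$, partition a half-set of $\Omega$.
\end{lem}

\begin{proof}
If $t$ is even, the positive elements of $\Omega$ form the half-set
$$L_1=\left\{q\ell+r : 0\leq q<\tfrac{t}{2},\ 1\leq r\leq \ell-1\right\},$$
a grid with sides $\frac t2$ and $\ell-1$.
If $\ell$ is odd, the elements of $\Omega$ whose residue modulo $\ell$ lies in $[1,\frac{\ell-1}{2}]$ form the
half-set
$$L_2=\left\{q\ell+r : -\tfrac{t}{2}\leq q<\tfrac{t}{2},\ 1\leq r\leq \tfrac{\ell-1}{2}\right\},$$
a grid with sides $t$ and $\frac{\ell-1}{2}$.

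Since $8$ divides $t(\ell-1)=2ms$, one of these grids is defined and has a side divisible by $4$.
Indeed, take $L_1$ if $\ell-1$ is odd and $L_2$ if $t$ is odd; otherwise both are defined, and $4$ divides
$\ell-1$ or $t$. Write this grid as $\{z+i\delta+j\beta: i\in[0,4u-1],\ j\in[0,w-1]\}$, where
$\{\delta,\beta\}=\{1,\ell\}$, and take $X=\{z+4i\delta+j\beta: i\in[0,u-1],\ j\in[0,w-1]\}$.
\end{proof}

\begin{ex}\label{ex:grid}
Let $ms=36$ and $t=12$, so that $\ell=7$. The grid $L_2$ has sides $12$ and $3$. We obtain $\delta=7$ and
$X=\{-41,-40,-39,\ -13,-12,-11,\ 15,16,17\}$.
\end{ex}

\begin{defi}\label{def:on}
Let $X$ be a set of integers such that the sets $Q(x)$, $x\in X$, are pairwise disjoint.
An \emph{$(m,n;s,k)$-array on $X$} is a partially filled $m\times n$ array which satisfies (a), satisfies (c) in
$\Z$, and whose entries are the elements of $\bigcup_{x\in X}Q(x)$, each used once and multiplied by $1$ or $-1$.
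\end{defi}

Changing signs in a half-set gives another half-set. So, \emph{if $\delta$ and $X$ are as in Lemma \ref{grid}, every
$(m,n;s,k)$-array on $X$ is an integer $\H_t(m,n;s,k)$.}
Note also that the transpose of an integer $\H_t(m,n;s,k)$ is an integer $\H_t(n,m;k,s)$.

\section{The case $k\equiv 0\pmod 4$}\label{sec:k0}

We arrange the progression $Q(x)$, with signs, in three ways:
$$B_1(x)=\begin{array}{|c|c|}\hline
-x & x+\delta \\\hline
x+2\delta & -(x+3\delta) \\\hline
\end{array}\;,\qquad
B_{-1}(x)=\begin{array}{|c|c|}\hline
x+2\delta & -(x+3\delta) \\\hline
-x & x+\delta \\\hline
\end{array}\;,$$
$$B_{-2}(x)=\begin{array}{|c|c|}\hline
x+\delta & -(x+3\delta) \\\hline
-x & x+2\delta \\\hline
\end{array}\;.$$
Whatever the value of $x$,
\begin{equation}\label{sums}
B_a(x) \textrm{ has row sums } (a\delta,-a\delta) \textrm{ and column sums } (b\delta,-b\delta),
\textrm{ where } b=3-|a|.
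\end{equation}

\begin{lem}\label{rect}
Let $m,n,s,k$ be positive integers such that $s$ is even, $4\leq s\leq n$, $k\equiv 0\pmod 4$ and $ms=nk$.
Let $X$ be any set of $ms/4$ integers such that the sets $Q(x)$, $x\in X$, are pairwise disjoint.
Then there exists an $(m,n;s,k)$-array on $X$.
\end{lem}

\begin{proof}
Put $h=s/2$ and $M=ms/4=nk/4$. Then $2M=mh$, and $n$ divides $M$.
Define $a_0,\ldots,a_{M-1}$ as follows. If $h$ is even, let $a_i=(-1)^i$.
If $h$ is odd, then $h\geq 3$ and $h$ divides $M$; in this case repeat $M/h$ times the zero-sum sequence
$$1,\,1,\,-2,\ \underbrace{1,\,-1,\,\ldots,\,1,\,-1}_{h-3 \textrm{ terms}}.$$
In both cases:
\begin{itemize}
\item[(i)] if the list $a_0,\ldots,a_{M-1},-a_0,\ldots,-a_{M-1}$ is cut into $m$ consecutive segments of length
$h$, then each segment sums to zero;
\item[(ii)] $|a_{i+h}|=|a_i|$ for all $i$, with subscripts modulo $M$.
\end{itemize}
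For odd $h$, both statements follow from periodicity. For even $h$, (ii) is trivial, and (i) holds because the
list splits into consecutive pairs of opposite terms (if $M$ is odd, the whole list alternates).

Write $X=\{x_0,\ldots,x_{M-1}\}$ and $C_i=B_{a_i}(x_i)$. Call $R_i$ the upper row of $C_i$ and $R_{i+M}$ its lower
row. We fill an empty $m\times n$ array by the following rule:
\begin{center}
\emph{for $j\in[0,2M-1]$, the two entries of $R_j$ go, in order, to columns $j$ and $j+h$ of row
$\lfloor j/h\rfloor$.}
\end{center}

Row $r$ receives $R_{rh},\ldots,R_{rh+h-1}$. Their entries go to the columns $rh,rh+1,\ldots,rh+s-1$, one to
each, and these columns are distinct because $s\leq n$. So no cell is used twice, and each row has $s$ entries.
They sum to zero by \eqref{sums} and (i).

Since $n$ divides $M$, both left entries of $C_i$ go to column $i$ and both right entries go to column $i+h$.
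Hence each column of the array consists of the left columns of $M/n=k/4$ blocks $C_i$, together with the right
columns of the corresponding blocks $C_{i-h}$ (subscripts modulo $M$). So it has $k$ entries, and they sum to zero
by \eqref{sums} and (ii).
\end{proof}

\begin{prop}\label{k0}
Items {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
In (1) and (2), $4$ divides $nk=ms$, so the array exists by Lemmas \ref{grid} and \ref{rect}.
In (2), the same divisibility forces $m$ to be even. Item (3) is the transpose of (2).
\end{proof}

\begin{ex}
Listing the set $X$ of Example \ref{ex:grid} in increasing order, we get the following
integer $\H_{12}(6,9;6,4)$. The shaded cells come from $C_0=B_1(-41)$.

\begin{footnotesize}
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\omb 41 & 40 & -32 & \omb -34 & -33 & 18 & & & \\\hline
 & & & 13 & 12 & -4 & -6 & -5 & -10 \\\hline
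22 & 23 & -38 & & & & -15 & -16 & 24 \\\hline
\omb -27 & -26 & 39 & \omb 20 & 19 & -25 & & & \\\hline
 & & & 1 & 2 & 11 & -8 & -9 & 3 \\\hline
-36 & -37 & 31 & & & & 29 & 30 & -17 \\\hline
\end{array}$$
\end{footnotesize}
\end{ex}

\section{The case $s,k\equiv 2\pmod 4$}\label{sec:k2}

Here we need one more block, which uses three equally spaced progressions $Q(y)$, $Q(y+c)$, $Q(y+2c)$:

\begin{footnotesize}
$$W(y)=\begin{array}{|c|c|c|c|c|c|}\hline
y+\delta+2c & -(y+\delta) & y+2\delta+c & -(y+2\delta+2c) & -(y+3\delta+2c) & y+3\delta+c \\\hline
-(y+\delta+c) & y & -(y+2\delta) & y+2c & y+3\delta & -(y+c) \\\hline
\end{array}\;.$$
\end{footnotesize}

\noindent
Both its rows sum to zero, and its column sums are $(c,\,-\delta,\,c,\,-2\delta,\,-2c,\,3\delta)$.

\begin{prop}\label{k2}
Item {\rm (4)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Transposing if necessary, assume $m\geq n$. As $4$ divides $ms$, we can take $\delta$ and $X$ as in
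Lemma \ref{grid}. Let $p\geq 3$ be a prime divisor of the odd number $s/2\geq 3$.
It divides $|X|=\frac m2\cdot\frac s2$, and so it divides a side of the grid $X$.
Hence $X$ splits into $|X|/p\geq m/2\geq n/2$ arithmetic progressions of length $p$, all with the same difference
$c$. In particular, $X$ contains disjoint triples $\{y_r,y_r+c,y_r+2c\}$ for $r\in[0,\frac n2-1]$.

For each $r$, form a $2\times s$ strip $S_r$ by writing $W(y_r)$ followed by $\frac{s-6}{4}$ pairs of blocks
$B_1(x),-B_1(x')$. Here $x$ and $x'$ are each time new elements of $X$, lying outside the triples.
There are enough of them, since the strips use $\frac n2\cdot\frac s2\leq |X|$ elements in all, triples included.
The rows of each strip sum to zero, and all strips have the same column sums
$$(\sigma_0,\ldots,\sigma_{s-1})=(c,-\delta,c,-2\delta,-2c,3\delta,\ \ 2\delta,-2\delta,-2\delta,2\delta,\ \ldots,\
2\delta,-2\delta,-2\delta,2\delta).$$
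The $\sigma_i$ with $i$ even sum to zero, and so do those with $i$ odd.

In an empty $n\times n$ array, put $S_r$ in rows $2r,2r+1$ and columns $2r,2r+1,\ldots,2r+s-1$, which are distinct
because $s\leq n$. Column $j$ then consists of one strip column of index $i$ for each $i\in[0,s-1]$ with
$i\equiv j\pmod 2$, taken from the unique $S_r$ with $2r\equiv j-i\pmod n$.
So every row and every column of this square has $s$ entries and sum zero. If $m=n$, we are done.

If $m>n$, then $(m-n)s=n(k-s)$, so $k-s$ is a positive multiple of $4$. The set $X'$ of unused elements of $X$
has cardinality $(m-n)s/4$. By Lemma \ref{rect} there is an $(m-n,n;s,k-s)$-array on $X'$.
Placing it below the square, we get an $(m,n;s,k)$-array on $X$, and this is an integer $\H_t(m,n;s,k)$.
\end{proof}

\begin{ex}
For the grid of Example \ref{ex:grid} we can take $c=1$ and $(y_0,y_1,y_2)=(-41,-13,15)$.
The result is the following integer $\H_{12}(6,6;6,6)$, in which $W(-41)$ is shaded.

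\begin{footnotesize}
$$\begin{array}{|c|c|c|c|c|c|}\hline
\omb -32 & \omb 34 & \omb -26 & \omb 25 & \omb 18 & \omb -19 \\\hline
\omb 33 & \omb -41 & \omb 27 & \omb -39 & \omb -20 & \omb 40 \\\hline
-10 & 9 & -4 & 6 & 2 & -3 \\\hline
8 & 12 & 5 & -13 & -1 & -11 \\\hline
30 & -31 & -38 & 37 & 24 & -22 \\\hline
-29 & 17 & 36 & -16 & -23 & 15 \\\hline
\end{array}$$
\end{footnotesize}
\end{ex}

\section{Conclusions}

Propositions \ref{k0} and \ref{k2} prove Theorem \ref{main} in full, and the parameter $t$ enters only through
Lemma \ref{grid}.

The arrays built in \cite{MP} have a further property which is not part of that theorem: they are
\emph{shiftable}, that is, each row and column has as many positive as negative entries.
Ours are shiftable when the half-set $L_1$ is used, but need not be when $L_2$ is used, as the examples show.
The case $s,k\equiv 2\pmod 4$ with $m,n$ odd, left open in \cite{MP}, is not addressed here: in that case
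$ms\equiv 2\pmod 4$, so no half-set splits into four-term progressions.

\end{document}
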